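\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}} \newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}} \newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}} \newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial} \newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[The $\vp^4$ Model in Shear Flow]{On Mean-Field Critical Exponents for
  the $\vp^4$ Model in Shear Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Since the work of de Gennes and of Onuki and Kawasaki it has been expected
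  that a linear shear flow changes the critical exponents of a
  three-dimensional Ising-like system to those of mean-field theory. We prove
  this at and above the critical temperature for the weakly coupled lattice
  $\vp^4$ dynamics in every dimension $d\geq 3$.

  We first represent the linearized problem by weighted random walks and show
  that the enhanced dissipation of the shear survives almost multiplicative
  weights.

  We then control these weights, uniformly in the field, by a bootstrap which
  uses no Gibbs measure. This yields a critical point $r_c$ at which the
  magnetization decays like $t^{-1/2}$, a relaxation time of order
  $(r-r_c)^{-1}$ and the equation of state $h\asymp (r-r_c)m+\lambda m^3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A non-conserved scalar order parameter near a critical point is described by the
stochastic Ginzburg--Landau equation, also called model A \cite{HH77}. In a
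Couette flow it reads
\begin{align*}
  \p_t\vp+x_2\p_{x_1}\vp=\nu\Delta\vp-r\vp-\lambda\vp^3+h+\sqrt2\,\dot W .
\end{align*}
Here $\nu>0$ is the diffusivity, $\lambda>0$ the coupling, $r$ plays the role of
the temperature and $h$ is an external field. We study this model on $\Z^d$,
where at each integer time every layer $\{x_2=\text{const}\}$ slides by one site
over the layer below it. In coordinates attached to the layers the equation is
\begin{align}
  \label{eq:model}
  d\vp_t(x)=\big(\Delta_t\vp_t-r\vp_t-\lambda\vp_t^3+h\big)(x)\,dt
  +\sqrt2\,dW_t(x),\qquad x\in\Z^d,
\end{align}
with independent Brownian motions $W(x)$ and
\begin{gather*}
  \Delta_tf(x)=\nu\sum_{i=1}^d\big(f(x+e_i(t))+f(x-e_i(t))-2f(x)\big),\\
  e_2(t)=e_2-\lfloor t\rfloor e_1,\qquad e_i(t)=e_i\ \text{ for } i\neq2 .
\end{gather*}
The same discretization of shear is used in \cite{HA12}. Any positive shear rate
can be reduced to this one by rescaling time and the field.

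Without shear, \eqref{eq:model} is reversible for the lattice $\vp^4$ measure. In
$d=3$ its exponents are then believed to be those of the Ising class,
$\gamma\approx1.24$ and $\delta\approx4.79$, however small $\lambda>0$ is. With
shear, heat spreads in time $t$ over a distance $t^{3/2}$ along the flow, so that
the heat kernel decays as in dimension $d+2$. This suggests that the upper
critical dimension drops from $4$ to $2$. The closest earlier works are the
following:
\begin{itemize}
\item De Gennes \cite{dG76} computed the suppression of critical fluctuations by
  shear in the Gaussian approximation. Onuki and Kawasaki \cite{OK79} predicted
  mean-field exponents for sheared three-dimensional fluids (model H). A
  mean-field susceptibility was measured by Beysens and Gbadamassi \cite{BG79}.
\item For model A, Ikeda and Nakano \cite{IN24} obtain the upper critical
  dimension $2$ by a non-rigorous renormalization group argument. For
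  simulations in $d=2$ see \cite{NMS21} and the references in \cite{IN24}.
\item Hucht \cite{Huc09} solved sheared Ising models in the limit of infinite
  sliding speed. Hucht and Angst \cite{HA12} simulated this limit in $d=3$ and
  expect mean-field behavior at every non-zero speed.
\item In equilibrium, mean-field exponents are theorems for $d>4$
  \cite{Aiz82,Fro82,AF86,DMPS26}, and log-Sobolev inequalities hold up to the
  critical point \cite{BD22}. These proofs rest on the Gibbs measure. The
  dynamical approach of \cite{DHYZ25} concerns high temperature.
\end{itemize}
We know of no rigorous determination of a critical exponent for the Ising or
$\vp^4$ model at a finite, non-zero shear rate. The obstacle is that the steady
states of \eqref{eq:model} are not explicit, so that reflection positivity and
the Griffiths and Lebowitz inequalities are not available.

We address two questions:
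\begin{itemize}
\item How fast is an initial magnetization lost at and above the critical point?
\item How does the steady state respond to a small field?
\end{itemize}

\subsection{Main Results}

For data of polynomial growth, \eqref{eq:model} has a unique solution of
polynomial growth, which is the limit of finite volume approximations. This is
classical \cite{DR78,SS80}, as the equation is autonomous between integer times.
The difference of two solutions solves $\p_t\psi=\Delta_t\psi-V\psi$ with
$V\geq r$. Hence solutions are increasing in the data, and likewise in $h$. The
map $x\mapsto x+x_2e_1$ conjugates $\Delta_{t+1}$ to $\Delta_t$, which we refer to
as \emph{periodicity}. We define
\begin{align*}
  m(t;r,h)=\sup_{\vp_0}\E\,\vp_t(0),\qquad
  m_*(r,h)=\lim_{n\to\infty}m(n;r,h).
\end{align*}
By monotonicity it suffices to take the supremum over constant data. By
periodicity $m(n;r,h)$ is non-increasing in the integer $n$. Its limit $m_*$ is
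the magnetization of the maximal steady state.

\begin{thm}
  \label{thm:relax}
  Let $d\geq3$ and $\nu>0$. There are $\lambda_0,c,C>0$ such that for every
  $0<\lambda\leq\lambda_0$ there exists $r_c\in[-C\sqrt\lambda,0]$ with the
  following properties. For all $r\geq r_c$ and $t>0$,
  \begin{align*}
    \frac{c}{\sqrt{\lambda t}}\,e^{-2(r-r_c)t}\leq m(t;r,0)
    \leq\frac{C}{\sqrt{\lambda t}}\,e^{-(r-r_c)t/2}.
  \end{align*}
  For $-1\leq r<r_c$ it holds that $m_*(r,0)\leq C\sqrt{(r_c-r)/\lambda}$.
\end{thm}

\begin{thm}
  \label{thm:state}
  In the setting of Theorem \ref{thm:relax}, for all $r\geq r_c$ and
  $0<h\leq1$,
  \begin{align*}
    \frac{c\,h}{r-r_c+(\lambda h^2)^{1/3}}\leq m_*(r,h)
    \leq\frac{C\,h}{r-r_c+(\lambda h^2)^{1/3}}.
  \end{align*}
  Equivalently, $h\asymp(r-r_c)m_*+\lambda m_*^3$.
\end{thm}

Some comments on the scope of these results:
\begin{itemize}
\item The susceptibility and the relaxation time both diverge like
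  $(r-r_c)^{-1}$, and $m_*(r_c,h)\asymp(h/\lambda)^{1/3}$. In particular,
  $\gamma=1$ and $\delta=3$.
\item For $h=0$ and $r\geq r_c$ the steady state is unique, since two solutions
  with the same noise satisfy $\E|\vp_t(x)-\vp_t'(x)|\leq2m(t;r,0)$.
\item Below $r_c$ we obtain only the upper bound corresponding to $\beta=1/2$.
  We do not prove that the spontaneous magnetization is positive there. Large
  $\lambda$, the marginal dimension $d=2$ and conserved dynamics are not treated.
\end{itemize}

Our random walk representation is a dynamical form of that of Helffer and
Sj\"ostrand \cite{HS94}. Bounding derivatives of an effective potential uniformly
in the field is the strategy of the Polchinski flow approach to log-Sobolev
inequalities \cite{BBD23,BD22}. There the uniformity comes from the inequality of
Ding, Song and Sun \cite{DSS23}, which says that the response is largest in zero
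field. Estimate \eqref{eq:expansion} below is an approximate substitute for it.

The proof is divided into three parts:
\begin{itemize}
\item Section \ref{sec:linear} introduces the weighted walks and proves a stable
  form of enhanced dissipation. The geometry of the shear enters only here.
\item Section \ref{sec:nonlinear} contains the bootstrap. It controls the
  nonlinear dynamics for as long as the linear response has not grown.
\item Section \ref{sec:exponents} constructs $r_c$ and deduces both theorems.
\end{itemize}

\subsection{Notation}
Throughout, $r\geq-1$, and $h=0$ unless $h$ is displayed. We set
\begin{gather*}
  \br k=1+|k|,\qquad D(k)=(\lambda k)^{-1/2},\qquad \eps=\lambda^{1/4},\\
  \kappa=\tfrac{12}5,\qquad\theta=10^{-3},\qquad a=\tfrac\kappa2-\theta,\qquad
  \eta=\tfrac\theta{10}.
\end{gather*}
Unless stated otherwise, the constants $c,C$ and those in $\lesssim$, $\asymp$
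and $O(\cdot)$ depend only on $d$ and $\nu$, and $\lambda$ is small in terms of
them. The symbol $\pm\omega$ stands for a number of modulus at most $\omega$.

Expectation for the solution started from $\vp$ at time $\sigma$ is
$\E_{\sigma,\vp}$, or $\E^h_{\sigma,\vp}$ in a field. A real number $\alpha$ also
denotes the constant configuration. Most of the work is done on the torus
$\Lambda=(\Z/N\Z)^d$. There $(f,g)$ and $\|f\|_q$ refer to $\ell^q(\Lambda)$, and
$\p_x$ and $\nabla$ are derivatives with respect to $\vp(x)$ and $\vp$. For
$F:\R^\Lambda\to\R$ we write
\begin{align*}
  [F]_q=\big\|x\mapsto\sup_\vp|\p_xF(\vp)|\big\|_q .
\end{align*}
The words even and odd refer to $\vp\mapsto-\vp$. The generator of
\eqref{eq:model} is $\cL$; its second order part is $\sum_x\p_x^2$.

\section{The Linearized Problem}
\label{sec:linear}

\subsection{Weighted Random Walks}
We work on $\Lambda$. A \emph{path} is a piecewise constant map $B:I\to\Lambda$
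on a compact time interval. For a starting time $\sigma$ we put
\begin{gather*}
  X_B=\int_{I\cap[\sigma,\infty)}\big(r+3\lambda\vp_s(B_s)^2\big)\,ds,\\
  Z_B(\sigma,\vp)=\E_{\sigma,\vp}\,e^{-X_B},\qquad u_B=-\log Z_B .
\end{gather*}
These functions are smooth and even in $\vp$. We measure them by
\begin{align*}
  \bar z_B=\sup_\vp Z_B(\min I,\vp),\quad
  \beta_B(\sigma,w)=\sup_\vp|\p_wu_B(\sigma,\vp)|,\quad
  \zeta_B(\sigma,w)=[\p_wu_B(\sigma)]_1 .
\end{align*}
If $BB'$ is $B$ followed by $B'$ and $\sigma\leq\min I$, the Markov property gives
\begin{align}
  \label{eq:submult}
  Z_B(\sigma,\vp)\leq\bar z_B,\qquad
  Z_{BB'}(\sigma,\vp)\leq Z_B(\sigma,\vp)\,\bar z_{B'} .
\end{align}

Let $\bP_{\tau,x}$ and $\bE_{\tau,x}$ refer to the random walk with generator
$\Delta_s$, run backward in time from $B_\tau=x$. The Feynman--Kac formula for
the linearization of \eqref{eq:model} reads
\begin{align}
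  \label{eq:FK}
  \frac{\p\vp_\tau(x)}{\p\vp_\sigma(w)}=\bE_{\tau,x}\big[e^{-X_B};B_\sigma=w\big],
\end{align}
with $B$ on $[\sigma,\tau]$. Therefore the odd function
$M_{\sigma,\tau}^x(\vp)=\E_{\sigma,\vp}\vp_\tau(x)$ satisfies
\begin{align}
  \label{eq:gradM}
  \p_wM^x_{\sigma,\tau}(\vp)=\bE_{\tau,x}\big[Z_B(\sigma,\vp);B_\sigma=w\big].
\end{align}
For $\sigma\leq s\leq t$ and $B$ on $[s,t]$ we define the \emph{response}
\begin{align*}
  R(\sigma;s,t)=\bE_{t,x}Z_B(\sigma,0).
\end{align*}
It does not depend on $x$. It is the mean linear effect at time $t$ of a uniform
kick at time $s$ on the solution started from zero at time $\sigma$. We use the
same definition on $\Z^d$.

Suppose that an adapted drift, bounded sitewise by a deterministic $\bar b(s)$,
is added to \eqref{eq:model}. By It\^o's formula the logarithmic drift of
$e^{-X_{B|[\sigma,s]}}Z_B(s,\vp_s)$ is then at most $(\bar b(s),\beta_B(s))$. So
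for the modified process started from $\vp$, and $s\geq\sigma$,
\begin{align}
  \label{eq:drift}
  \E\big[e^{-X_{B|[\sigma,s]}}Z_B(s,\vp_s)\big]
  \leq Z_B(\sigma,\vp)\exp\int_\sigma^s(\bar b,\beta_B).
\end{align}

\subsection{Enhanced Dissipation}
The displacement of the free walk over an interval $J=[s,s+k]$ has characteristic
function $e^{-Q_J(\xi)}$, where
\begin{align*}
  Q_J(\xi)=2\nu\int_J\sum_i\big(1-\cos(\xi\cdot e_i(t))\big)\,dt,
  \qquad\xi\in[-\pi,\pi]^d .
\end{align*}
Let $|\cdot|_*$ be the distance to $2\pi\Z$. For $k\geq1$ we have the lattice
version of Kelvin's computation \cite{Kel87}:
\begin{align}
  \label{eq:Q}
  Q_J(\xi)\asymp k\Big(\min(1,k|\xi_1|)^2+|\xi_2-s\xi_1|_*^2
  +\sum_{i\geq3}\xi_i^2\Big).
\end{align}
Indeed, the terms $i=1,2$ are together comparable to
$\int_J(\xi_1^2+|\xi_2-t\xi_1|_*^2)\,dt$. The sawtooth $|\xi_2-t\xi_1|_*$ has
slope $|\xi_1|$. Thus on $J$ its oscillation is $\lesssim\min(1,k|\xi_1|)$ and its
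mean square is $\gtrsim\min(1,k|\xi_1|)^2$.

\begin{prop}
  \label{prop:enhanced}
  There are $\eps_0,C_0>0$ with the following property. Suppose that each path
  $B$ on a subinterval of an interval of length at most $T$ carries a
  translation invariant weight $z_B>0$. Assume that
  $z_{BB'}=z_Bz_{B'}e^{\pm\eps_0}$, and that $z_B=z_{B'}e^{\pm\eps_0}$ for paths
  on the same interval of length at most $2$. If $N$ is large in terms of $T$,
  then the law $p_J$ of the displacement over $J$ under the normalized measure
  $z_B\,\bP(dB)$ satisfies
  \begin{align*}
    \|p_J\|_\infty\leq C_0\br{|J|}^{-\kappa}.
  \end{align*}
\end{prop}

\begin{proof}
  Fix a frequency $\xi$ and let $\Psi_J=-\log|\hat p_J(\xi)|^2$. Then
  $1-e^{-\Psi_J}$ is the expectation of $1-\cos(\xi\cdot(X-X'))\geq0$ for two
  independent displacements $X,X'$. We may therefore bound it from below by
  changing the density. For $1\leq|J|\leq2$, comparison with the free walk gives
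  $\Psi_J\geq cQ_J$. For adjacent intervals, comparison with the product measure
  gives $1-e^{-\Psi_{J\cup J'}}\geq(1-4\eps_0)(1-e^{-\Psi_J-\Psi_{J'}})$. Hence
  \begin{align*}
    \Psi_{J\cup J'}\geq(1-\eps_1)\min(\Psi_J+\Psi_{J'},20),
    \qquad\eps_1=4e^{20}\eps_0 .
  \end{align*}
  We claim that $\Psi_J\geq\min(c(1-\eps_1)^nQ_J,10)$ if $2^n\leq|J|<2^{n+1}$.
  Assume this for the two halves of an interval. If neither minimum equals $10$,
  the claim follows from the additivity of $Q$. Otherwise we use that by
  \eqref{eq:Q} the symbols of the halves are comparable. Then
  $\Psi_J+\Psi_{J'}\geq10+c'$, which suffices for small $\eps_0$.

  For small $\eps_0$ it follows that $|\hat p_J|\leq e^{-5}<1/100$ unless
  $Q_J\lesssim k^\theta$, where $k=|J|$. For large $k$, \eqref{eq:Q} confines the
  exceptional frequencies to
  \begin{align*}
    |\xi_1|\lesssim k^{(\theta-3)/2},\qquad
    |\xi_2-s\xi_1|_*+|\xi_3|\lesssim k^{(\theta-1)/2}.
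  \end{align*}
  For large $N$ their proportion is $\lesssim k^{(3\theta-5)/2}\leq k^{-\kappa}$.

  Finally, cut $J$ into three equal parts with laws $p_1,p_2,p_3$. Then
  $p_J\leq2\,p_1*p_2*p_3$, and Fourier inversion and Plancherel's theorem yield
  \begin{align*}
    \|p_J\|_\infty\leq C|J|^{-\kappa}+\tfrac1{50}\|p_1\|_2\|p_2\|_2
    \leq C|J|^{-\kappa}+\tfrac1{50}\max_i\|p_i\|_\infty .
  \end{align*}
  Since $3^\kappa<25$, the result follows by induction.
\end{proof}

\subsection{Short Times}

\begin{lem}
  \label{lem:short}
  \begin{enumerate}
  \item For $0<k\leq4$ it holds that $|M^x_{\sigma,\sigma+k}|\leq3D(k)$.
  \item Fix $\Lambda,r,\lambda$ and $A<\infty$. Suppose that the first and second
    derivatives of $u_B(\sigma+\delta)$ are bounded by $A$. Then, as
    $\delta\to0$ and uniformly in $B$ and $\sigma$,
    \begin{align*}
      \beta_B(\sigma)\leq\beta_B(\sigma+\delta)+o(1),\qquad
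      \zeta_B(\sigma)\leq\zeta_B(\sigma+\delta)+o(1).
    \end{align*}
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $\vp^\pm$ start from $\pm\alpha$, $\alpha>0$, with the same noise, and
  let $\psi=(\vp^+-\vp^-)/2\geq0$. Then $m=\E\psi(x)=\E\vp^+(x)$ does not depend
  on $x$. Since $(\vp^+)^3-(\vp^-)^3\geq2\psi^3$, we get
  $\dot m\leq m-\lambda m^3$. Thus $\lambda m^2\leq(1-e^{-2k})^{-1}\leq9/k$.

  (2) Here constants may depend on $\Lambda,r,\lambda,A$. Let $\varpi$ be the
  maximum of $\sqrt2|W_s(x)-W_\sigma(x)|$ over $x\in\Lambda$ and
  $s\in[\sigma,\sigma+\delta]$. A superscript $\circ$ marks quantities computed
  with the same data and zero noise. We apply the maximum principle to
  $\vp^\circ$ and to $\vp-\vp^\circ-\sqrt2(W-W_\sigma)$. Where the latter exceeds
  $\varpi$ in modulus, it has the sign of $\vp-\vp^\circ$. Uniformly in the data,
  this gives
  \begin{align}
    \label{eq:pathwise}
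    |\vp^\circ_s|\leq C(s-\sigma)^{-1/2},\qquad|\vp_s-\vp_s^\circ|\leq C\varpi .
  \end{align}
  Put $\varpi_1=(\delta^{1/2}+\varpi)(1+\varpi)^2$. Then $\int|\vp_s|$ and
  $\int|\vp_s^2-(\vp_s^\circ)^2|$ are $O(\varpi_1)$. By \eqref{eq:FK} the
  Jacobian $\Gamma=\nabla\vp_s$ has diagonal entries in $[0,e^\delta]$ and other
  entries $O(\delta)$. Moreover, $\Gamma-\Gamma^\circ=O(\varpi_1)$ and
  $\nabla\Gamma=O(\delta^{1/2}(1+\varpi))$.

  Write $u_B(\sigma)=-\log\E e^{-H}$, where
  $H=X_{B|[\sigma,\sigma+\delta]}+\tilde u(\vp_{\sigma+\delta})$ and
  $\tilde u=u_B(\sigma+\delta)$. The bounds above give
  \begin{gather*}
    |H-H^\circ|\leq C(\varpi+\varpi^2),\qquad
    \nabla H-\nabla H^\circ=O(\varpi_1),\\
    \nabla H=\Gamma^T\nabla\tilde u+O(\varpi_1),\qquad
    \nabla^2H=\Gamma^T\nabla^2\tilde u\,\Gamma+O(\varpi_1).
  \end{gather*}
  By the first of these and the Gaussian tails of $\varpi$, all moments of
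  $\varpi_1$ tend to zero under the probability measure with density proportional
  to $e^{-H}$. Under this measure $\nabla u_B(\sigma)$ is the mean of $\nabla H$,
  and $\nabla^2u_B(\sigma)$ is the mean of $\nabla^2H$ minus the covariance of
  $\nabla H$. The claim follows.
\end{proof}

\section{The Nonlinear Problem}
\label{sec:nonlinear}

We call times $0\leq\sigma\leq s\leq t$ \emph{admissible} if
$\br{t-\sigma}\leq2\br{s-\sigma}$. The following condition says that the response
has not grown up to time $T$:
\begin{align}
  \label{eq:RT}
  \tag{$R_T$}
  R(\sigma;s,t)\leq e^\eta\quad\text{for all admissible times with }
  t-\sigma\leq T .
\end{align}
We write $m_t(\alpha)=\E_{0,\alpha}\vp_t(0)$ and $m_t'=\p_\alpha m_t$.

\begin{thm}
  \label{thm:main}
  There are $c_1>0$ and $\omega=C\sqrt\lambda$ such that the following holds on
  $\Z^d$. Assume \eqref{eq:RT} and let $0\leq\sigma\leq s\leq t\leq\sigma+T$.
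  \begin{enumerate}
  \item The response satisfies
    \begin{align*}
      R(\sigma;s,t)&=R(\sigma;s,s')R(\sigma;s',t)e^{\pm\omega}
      &&\text{if }s\leq s'\leq t,\\
      R(\sigma;s,t)&=e^{-r(t-s)\pm\omega}&&\text{if }t-s\leq2,\\
      R(\sigma;s,t)&=R(\sigma';s,t)e^{\pm\omega}
      &&\text{if }\sigma\leq\sigma'\text{ and }(\sigma',s,t)\text{ is admissible}.
    \end{align*}
  \item For $t\leq T$ we have $m(t;r,0)\lesssim D(t)$. If in addition $(0,s,t)$
    is admissible, then
    \begin{align}
      \label{eq:recursion}
      m_t'(\alpha)=m_s'(\alpha)\,R(0;s,t)
      \exp\Big(-3\lambda\int_s^tm_\tau(\alpha)^2d\tau\pm\omega\Big).
    \end{align}
  \item If \eqref{eq:RT} holds for all $r\in[r_1,r_2]$, then
    \begin{align*}
      R_{r_2}(\sigma;s,t)=R_{r_1}(\sigma;s,t)\,e^{-(1\pm\omega)(r_2-r_1)(t-s)}.
    \end{align*}
  \item If $1\leq T_1\leq t\leq T$ and $0\leq h\lambda^{1/2}T_1^{3/2}\leq c_1$,
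    then
    \begin{align*}
      m(T_1;r,h)&\leq m(T_1;r,0)+4h\int_0^{T_1}
      \Big(\frac{\br{T_1}}{\br s}\Big)^{\theta}R(0;s,T_1)\,ds,\\
      m(t;r,h)&\geq\frac h2\int_{t-T_1}^tR(0;s,t)\,ds .
    \end{align*}
  \end{enumerate}
\end{thm}

The quantities $R$, $m_t'(\alpha)$ and $\E^h_{0,\alpha}\vp_t(0)$ are limits of
their analogues on $\Lambda$, locally uniformly in the parameters. By periodicity
only $\sigma\in[0,1]$ matters in \eqref{eq:RT}. It thus suffices to prove the
theorem on all large tori, with $2\eta$ in place of $\eta$. For the rest of this
section we fix $T<\infty$ and such a torus.

Let $g_{\sigma,\tau}$ be the law of $B_\sigma-B_\tau$ under the probability
measure $Z_B(\sigma,0)\bP_{\tau,x}(dB)/R(\sigma;\sigma,\tau)$. For $f\geq0$ put
\begin{align*}
  \cN_{\sigma,\tau}f(x)=\Big(\sum_wg_{\sigma,\tau}(w-x)f(w)^{4/3}\Big)^{3/4}.
\end{align*}
We fix $K\geq\max(10,2C_0)$ so large that $\int_0^{K/2}e^{3y^2/8}dy>2\sqrt2K$.

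\begin{defi}
  For $L\leq T$ we say that $\mathrm H(L)$ holds if the following is true for all
  $\sigma\geq0$, with $k=\tau-\sigma$. For $0<k\leq L$ and all paths $B$ on
  $[\sigma,\tau]$,
  \begin{gather}
    \label{eq:H1}
    \bar z_B\leq K\br k^\theta\frac{Z_B(\sigma,0)}{R(\sigma;\sigma,\tau)},\qquad
    \|g_{\sigma,\tau}\|_\infty\leq K\br k^{-\kappa},\\
    \label{eq:H2}
    |M^x_{\sigma,\tau}|\leq KD(k).
  \end{gather}
  For all paths $B$ on an interval $I\subset[\sigma,\sigma+L]$ and all $f\geq0$,
  \begin{align}
    \label{eq:H3}
    \begin{split}
    (\beta_B(\sigma),f)&\leq\eps\int_Ik^{-1/2}\br k^{2\theta}
    \cN_{\sigma,\tau}f(B_\tau)\,d\tau+\eps\br T^{-2}\|f\|_\infty,\\
    \lambda^{-1/2}(\zeta_B(\sigma),f)&\leq\eps\int_I\br k^{4\theta}
    \cN_{\sigma,\tau}f(B_\tau)\,d\tau+\eps\br T^{-2}\|f\|_\infty .
    \end{split}
  \end{align}
  We say that $\mathrm H^+(L)$ holds if this is true with $K/2$ in place of $K$,
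  with $C\eps^2$ in place of $\eps$, and without the last terms in \eqref{eq:H3}.
\end{defi}

The bootstrap alternates between two statements.

\begin{prop}
  \label{prop:extend}
  There is $\delta=\delta(\Lambda,T,r,\lambda)\in(0,T]$ such that
  $\mathrm H(\delta)$ holds and such that $\mathrm H^+(L)$ implies
  $\mathrm H(\min(L+\delta,T))$.
\end{prop}

\begin{proof}
  We move the starting time back by at most $\delta$; the first claim is the case
  $L=0$. The functions $Z_B(\sigma,0)$, $R$ and $g$ are uniformly continuous in
  the time parameters, uniformly in $B$, and the first two are bounded below.
  Also $\bar z_B$ grows by at most a factor $e^\delta$. This gives
  \eqref{eq:H1}. The supremum of $|M|$ does not grow, which together with Lemma
  \ref{lem:short}(1) gives \eqref{eq:H2}. By Lemma \ref{lem:short}(2), the
  left-hand sides of \eqref{eq:H3} grow by at most $o(1)\|f\|_\infty$. The
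  integrals change by $o(1)\|f\|_\infty$ as well. The last terms in \eqref{eq:H3}
  absorb both errors.
\end{proof}

\begin{prop}
  \label{prop:improve}
  $\mathrm H(L)$ implies $\mathrm H^+(L)$.
\end{prop}

After finitely many steps we obtain $\mathrm H^+(T)$, from which we deduce Theorem
\ref{thm:main} in Section \ref{sec:proofmain}. We first prove Proposition
\ref{prop:improve}. Until then we assume $\mathrm H(L)$, all times lie in
$[\sigma,\sigma+L]$, and $k=\tau-\sigma$.

\subsection{The Interaction of Two Paths}
Young's inequality and \eqref{eq:H1} give
\begin{align}
  \label{eq:young}
  \|\cN_{s,s'}f\|_q\lesssim\br{s'-s}^{-\kappa(1/p-1/q)}\|f\|_p,
  \qquad\tfrac43\leq p\leq q\leq\infty .
\end{align}
By duality, \eqref{eq:H3} then implies
\begin{align}
  \label{eq:norms}
  \begin{gathered}
  \|\beta_B(s)\|_{4/3}+\lambda^{-1/2}\|\zeta_B(s)\|_{9/5}\lesssim\eps,\\
  \|\beta_B(s)\|_4\lesssim\eps\br{\min I-s}^{-5/4}\quad\text{for }s\leq\min I .
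  \end{gathered}
\end{align}
Here we used $\frac\kappa4>\frac12+2\theta$, $\frac{4\kappa}9>1+4\theta$ and
$\frac{3\kappa}4>\frac74+2\theta$.

Fix a path $B$. Let $B'$ be a second path on $[\sigma',\tau]$, where
$\sigma'\geq\sigma$. For $s\in[\sigma,\tau]$ we define
\begin{gather*}
  \iota=2(\beta_B,\beta_{B'}),\qquad
  \iota'=2(\zeta_B,\beta_{B'})+2(\beta_B,\zeta_{B'}),\\
  \upsilon(s)=\iota(s)+\iota'(s)D(\tau-s)\br{\tau-s}^\theta,\\
  \cI=\int_\sigma^\tau\upsilon(s)\,ds,\qquad
  \Xi=\int_\sigma^\tau\br{\tau-s}^\theta\upsilon(s)\,ds .
\end{gather*}
None of these depends on $\vp$. They are large if $B'$ follows $B$, but small on
average over $B'$.

We need this for two kinds of averages. A measure $\mu$ on paths $B'$ on
$[\sigma,\tau]$ with $B'_\tau=x$ is called \emph{$\Theta$-dominated} if
\begin{align*}
  \int\Phi\,d\mu\leq\Theta D(s-\sigma)\,
  \bE_{\tau,x}\big[\bar z_{B'|[s,\tau]}\Phi\big]
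\end{align*}
for all $s\in(\sigma,\tau]$ and all $\Phi\geq0$ depending only on
$B'|[s,\tau]$. For example, let $\psi_\alpha$ be a line segment in $\R^\Lambda$
whose coordinates are all non-decreasing or all non-increasing. Then
\begin{align}
  \label{eq:mu}
  \mu(dB')=\Big(\int Z_{B'}(\sigma,\psi_\alpha)
  \,|\p_\alpha\psi_\alpha(B'_\sigma)|\,d\alpha\Big)\bP_{\tau,x}(dB')
\end{align}
is $2K$-dominated. Indeed, cut $B'$ at $s$ using \eqref{eq:submult}. By
\eqref{eq:gradM} the earlier part integrates to the modulus of the increment of
$M_{\sigma,s}^{B'_s}$ along the segment, which is bounded by \eqref{eq:H2}.

\begin{lem}
  \label{lem:kato}
  There is a function $v\geq0$, independent of $B'$, such that
  \begin{align}
    \label{eq:v}
    \begin{split}
    \upsilon(s)&\leq C\eps^2(\tau-s)^{-1/2}\br{\tau-s}^{-3/2}
    +\int_{\max(s,\sigma')}^\tau v(s,s',B'_{s'})\,ds',\\
    \|v(s,s',\cdot)\|_2&\lesssim\eps^2(s'-s)^{-1/2}\br{s'-s}^{-0.59}.
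    \end{split}
  \end{align}
  Let $A\geq1$ and let $\lambda$ be small in terms of $A$. Then for $f\geq0$,
  \begin{align}
    \label{eq:kato}
    \bE_{\tau,x}\big[\bar z_{B'}e^{A\cI}f(B'_{\sigma'})\big]
    \lesssim\br{\tau-\sigma'}^\theta\,\cN_{\sigma',\tau}f(x).
  \end{align}
  If $\sigma'=\sigma$ and $\mu$ is $\Theta$-dominated, then
  \begin{align}
    \label{eq:katomu}
    \int e^{A\cI}d\mu\lesssim\Theta D(k),\qquad
    \int\Xi e^{A\cI}d\mu\lesssim\eps^2\Theta D(\br k).
  \end{align}
  These bounds remain true if $\cI$ is summed over two fixed paths $B$.
\end{lem}

\begin{proof}
  For $\tau-s\leq1$ the first term in \eqref{eq:v} suffices, by
  \eqref{eq:norms}. It also covers the last terms in \eqref{eq:H3}. For
  $\tau-s\geq1$ and $l=s'-s\leq\tau-s$ we have
  $D(\tau-s)\br{\tau-s}^\theta\lesssim\lambda^{-1/2}\br l^{\theta-1/2}$. Applying
  \eqref{eq:H3} to $B'$, we may thus take
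  \begin{align*}
    v(s,s',\cdot)=C\eps l^{-1/2}\Big(\br l^{5\theta}\cN_{s,s'}\beta_B(s)
    +\br l^{3\theta-1/2}\lambda^{-1/2}\cN_{s,s'}\zeta_B(s)\Big).
  \end{align*}
  Its $\ell^2$ bound follows from \eqref{eq:young} and \eqref{eq:norms}.

  Let $U(s',\cdot)=\int_\sigma^{s'}\br{s'-s}^\theta v(s,s',\cdot)\,ds$ and
  $S(s)=\int_s^\tau U(s',B'_{s'})\,ds'$. Then $\|U(s')\|_2\lesssim\eps^2$ and
  \begin{align*}
    \cI\leq C\eps^2+S(\sigma'),\qquad
    \Xi\leq C\eps^2\min(1,k)^{1/2}
    +\int_{\sigma'}^\tau\br{\tau-s}^\theta U(s,B'_s)\,ds .
  \end{align*}
  For two paths $B$ we add the two potentials $U$.

  We now argue as in Khasminskii's lemma \cite{Kha59}. Expand $e^{4AS(\sigma')}$
  into time-ordered integrals and cut $\bar z_{B'}$ at the integration times. By
  \eqref{eq:H1}, a piece of length $l$ whose earlier end carries a factor $U$
  contributes at most $CA\eps^2\br l^{-a}$, which is integrable. The earliest
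  piece contributes at most $K\br{\tau-\sigma'}^\theta$. Hence
  $\bE_{\tau,x}[\bar z_{B'}e^{4AS(\sigma')}]\lesssim\br{\tau-\sigma'}^\theta$.
  H\"older's inequality with exponents $4$ and $4/3$ gives \eqref{eq:kato}, also
  with $S(\sigma')$ in place of $\cI$.

  Applying this on $[s,\tau]$ with $f=U(s)$, we get for dominated $\mu$
  \begin{align*}
    \int U(s,B'_s)e^{2AS(s)}d\mu\lesssim\eps^2\Theta D(s-\sigma)\br{\tau-s}^{-a}.
  \end{align*}
  Differentiating in the lower limit of integration shows that
  \begin{align*}
    e^{AS(\sigma)}&=1+A\int_\sigma^\tau U(s,B_s')e^{AS(s)}ds,\\
    e^{AS(\sigma)}\int_\sigma^\tau\br{\tau-s}^\theta U(s,B_s')\,ds
    &\leq\int_\sigma^\tau\br{\tau-s}^\theta U(s,B_s')e^{2AS(s)}ds .
  \end{align*}
  Since $\mu$ has mass at most $\Theta D(k)$ and
  $\int_\sigma^\tau D(s-\sigma)\br{\tau-s}^{\theta-a}ds\lesssim D(\br k)$, we
  obtain \eqref{eq:katomu}.
\end{proof}

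\subsection{The Tilted Dynamics}
With $B$ and $B'$ as above, let
\begin{align*}
  b=-2\nabla(u_B+u_{B'}),\qquad j=2(\nabla u_B,\nabla u_{B'}).
\end{align*}
Then $b$ is odd, bounded and Lipschitz, $j$ is even, $|j|\leq\iota$ and
$[j]_1\leq\iota'$. Let $\E^b$ and $P^b_{s,\tau}$ be the expectation and the
transition operators of \eqref{eq:model} with the additional drift $b$. It\^o's
formula for $Z_BZ_{B'}$ and Girsanov's theorem give, for functionals $\Phi$ of the
trajectory on $[\sigma,\tau]$,
\begin{align}
  \label{eq:girsanov}
  \E_{\sigma,\vp}\big[e^{-X_B-X_{B'}}\Phi\big]
  =(Z_BZ_{B'})(\sigma,\vp)\,\E^b_{\sigma,\vp}\big[e^{\int_\sigma^\tau j}\Phi\big].
\end{align}
Thus the weight of two paths is expressed through single-path quantities. This is
why the bootstrap closes without a hierarchy in the number of paths.

\begin{lem}
  \label{lem:gradient}
  Let $F$ be smooth with $[F]_1<\infty$. Let
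  $Y(s,\vp)=\E^b_{s,\vp}[e^{\int_s^\tau j}F(\vp_\tau)]$ and
  $\bar Y(s)=\sup_\vp|Y(s,\vp)|$. Then
  \begin{align*}
    [Y(\sigma)]_1&\lesssim\br k^\theta\Big(e^{\int_\sigma^\tau\iota}[F]_1
    +\int_\sigma^\tau e^{\int_\sigma^s\iota}\,\iota'\bar Y\,ds\Big),\\
    [Y(\sigma)]_2&\lesssim\br k^{-a}e^{\int_\sigma^\tau\iota}[F]_1
    +\int_\sigma^\tau\br{s-\sigma}^{-a}e^{\int_\sigma^s\iota}\,\iota'\bar Y\,ds .
  \end{align*}
  Furthermore, $[P^b_{\sigma,\tau}F]_2\lesssim\br k^{-a}[F]_1$, and
  \begin{align}
    \label{eq:odd}
    |P^b_{\sigma,\tau}F|\lesssim D(k)[F]_1\quad\text{if $F$ is odd}.
  \end{align}
\end{lem}

\begin{proof}
  Absorbing the bounded drift into the noise in \eqref{eq:pathwise} shows that
  $(\tau-s)^{1/2}\bar Y(s)$ is bounded. Pathwise differentiation shows that
  $\nabla Y$ is bounded. The function $f(y)=\p_yY$ solves
  \begin{multline*}
    (\p_s+\cL+b\cdot\nabla+j)f(y)+\Delta_sf(y)-(r+3\lambda\vp(y)^2)f(y)\\
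    =-(\p_yb,\nabla Y)-Y\p_yj .
  \end{multline*}
  By \eqref{eq:norms}, the supremum over $\vp$ of the right-hand side has
  $\ell^1$ norm at most $C\eps[Y]_2+\iota'\bar Y$. We solve by the Feynman--Kac
  formula with a third path $B''$ on $[\sigma,s]$, and use \eqref{eq:drift}. The
  propagator from $(s,y)$ to $(\sigma,w)$ is then bounded by
  $e^{\int_\sigma^s\iota}\,\Gamma(w,y)$, where
  \begin{align*}
    \Gamma(w,y)=\bE_{s,y}\Big[\bar z_{B''}
    \exp\int_\sigma^s2(\beta_B+\beta_{B'},\beta_{B''});\ B''_\sigma=w\Big].
  \end{align*}
  By \eqref{eq:kato}, $\|\Gamma(\cdot,y)\|_1\lesssim\br{s-\sigma}^\theta$ and
  $\|\Gamma(\cdot,y)\|_2\lesssim\br{s-\sigma}^{-a}$. We obtain the first two
  claims with $\iota'\bar Y+\eps[Y]_2$ in place of $\iota'\bar Y$. As $a>1$, we
  have $\br\cdot^{-a}*\br\cdot^{-a}\lesssim\br\cdot^{-a}$. Iteration therefore
  removes $\eps[Y]_2$ from the second claim, and inserting the result removes it
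  from the first. The same argument with $j=0$ bounds $[P^bF]_2$.

  For \eqref{eq:odd}, let $\vp_s$ be the process with drift $b$ started from
  $\vp$. Drive further solutions by the same noise and the same adapted drift
  $b(s,\vp_s)$: let $\tilde\vp$ start from $-\vp$ and let $\vp^\alpha$ start from
  the constant $\alpha$. Let $\mu$ be the measure \eqref{eq:mu} for the segment
  $|\alpha|\leq\|\vp\|_\infty$ and the endpoint $(s,y)$. Monotonicity,
  \eqref{eq:FK}, \eqref{eq:drift} and \eqref{eq:katomu} give
  \begin{align*}
    \E|\vp_s(y)-\tilde\vp_s(y)|
    &\leq\int\E\,\p_\alpha\vp^\alpha_s(y)\,d\alpha\\
    &\leq\int e^{\int_\sigma^s2(\beta_B+\beta_{B'},\beta_{B''})}\mu(dB'')
    \lesssim D(s-\sigma).
  \end{align*}
  The function $G(s)=P^b_{s,\tau}F$ is odd. It\^o's formula for
  $G(s,\tilde\vp_s)$ yields
  \begin{align*}
    2G(\sigma,\vp)=\E\big[F(\vp_\tau)-F(\tilde\vp_\tau)\big]
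    +\E\int_\sigma^\tau\big(b(s,\vp_s)-b(s,\tilde\vp_s),\nabla G(s,\tilde\vp_s)\big)ds .
  \end{align*}
  The first term is $\lesssim D(k)[F]_1$. The expected integrand is
  $\lesssim D(s-\sigma)\|\zeta_B+\zeta_{B'}\|_2\br{\tau-s}^{-a}[F]_1$, which
  integrates to the same bound.
\end{proof}

\begin{lem}
  \label{lem:Y}
  Let $Y$ be as in Lemma \ref{lem:gradient} with $F(\vp)=\vp(x)$. Then
  \begin{align}
    \label{eq:Y1}
    \bar Y(\sigma)/D(k)+[Y(\sigma)]_1&\lesssim\br k^\theta e^{C\cI},\\
    \label{eq:Y2}
    [Y(\sigma)]_2&\lesssim e^{C\cI}\Big(\br k^{-a}
    +\int_\sigma^\tau\br{s-\sigma}^{-a}\upsilon(s)\,ds\Big),\\
    \label{eq:Y3}
    |Y(\sigma)-M^x_{\sigma,\tau}|&\lesssim D(k)\,\Xi e^{C\cI}+\eps^2D(\br k).
  \end{align}
\end{lem}

\begin{proof}
  We write $l=\tau-s$.

  \underline{The effect of the potential:}
  By Lemma \ref{lem:gradient}, $[Y(s)]_1\lesssim\br l^\theta n_1(s)$, where $n_1$
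  solves $n_1(s)=1+\int_s^\tau(\iota n_1+\iota'\bar Y)$. Let
  \begin{align*}
    n(s)=n_1(s)+\frac{\bar Y(s)}{D(l)\br l^\theta},
  \end{align*}
  which is bounded. The function $jY$ is odd, and
  \begin{align*}
    |jY|\leq D(l)\br l^\theta\upsilon n,\qquad
    [jY]_1\leq\iota[Y]_1+\iota'\bar Y\lesssim\br l^\theta\upsilon n .
  \end{align*}
  In Duhamel's formula we use the first bound for $l\geq k/2$, and the second
  together with \eqref{eq:odd} for $l\leq k/2$. This gives
  \begin{align}
    \label{eq:duhamel}
    |Y(\sigma)-P^b_{\sigma,\tau}F|
    =\Big|\int_\sigma^\tau P^b_{\sigma,s}(jY)\,ds\Big|
    \lesssim D(k)\int_\sigma^\tau\br l^\theta\upsilon n\,ds .
  \end{align}
  As $|P^b_{\sigma,\tau}F|\lesssim D(k)$, we get
  $n(\sigma)\lesssim1+\int_\sigma^\tau\upsilon n$, and likewise for later
  starting times. Gronwall's inequality gives $n\lesssim e^{C\cI}$. This implies
  \eqref{eq:Y1} and \eqref{eq:Y2}, and bounds \eqref{eq:duhamel} by
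  $CD(k)\Xi e^{C\cI}$.

  \underline{The effect of the drift:}
  We have $P^b_{\sigma,\tau}F-M^x_{\sigma,\tau}=\int_\sigma^\tau P^b_{\sigma,s}O_s\,ds$
  with the odd function $O_s=(b,\nabla M^x_{s,\tau})$. By \eqref{eq:gradM},
  \eqref{eq:H1} and \eqref{eq:H3} with $f=1$,
  \begin{align*}
    |\p_wM^x_{s,\tau}|\lesssim\br l^\theta g_{s,\tau}(w-x),\qquad
    [\p_wM^x_{s,\tau}]_1\lesssim\eps\br l^{1/2+3\theta}g_{s,\tau}(w-x).
  \end{align*}
  Since $\|g_{s,\tau}\|_4\lesssim\br l^{-9/5}$ and
  $\|g_{s,\tau}\|_2\lesssim\br l^{-6/5}$, it follows from \eqref{eq:norms} that
  \begin{align*}
    |O_s|\lesssim\eps\br l^{\theta-9/5},\qquad[O_s]_1\lesssim\eps^2\br l^{-a}.
  \end{align*}
  Splitting at $l=k/2$ as before bounds the integral by $C\eps^2D(\br k)$.
\end{proof}

\subsection{Improving the Estimates}
Let $B$ be a path on $I=[s,t]$ with $s\geq\sigma$. Differentiating $Z_B$ by means
of \eqref{eq:FK} and using \eqref{eq:girsanov}, we find
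\begin{align}
  \label{eq:gradu}
  \p_wu_B(\sigma,\vp)=6\lambda\int_I
  \bE_{\tau,B_\tau}\big[(Z_{B'}Y)(\sigma,\vp);B'_\sigma=w\big]\,d\tau .
\end{align}
Here $B'$ lives on $[\sigma,\tau]$, and $Y$ is as in Lemma \ref{lem:Y} with
$x=B_\tau$.

\begin{lem}
  \label{lem:weights}
  For $s\leq s'\leq t$ and all $\vp$,
  \begin{align}
    \label{eq:mult}
    u_B(\sigma,\vp)&=u_{B|[s,s']}(\sigma,\vp)+u_{B|[s',t]}(\sigma,\vp)+O(\eps^2),\\
    \label{eq:expansion}
    u_B(\sigma,\vp)&=u_B(\sigma,0)+3\lambda\int_s^tM^{B_\tau}_{\sigma,\tau}(\vp)^2d\tau
    +O\Big(\eps^2\log\frac{2\br{t-\sigma}}{\br{s-\sigma}}\Big).
  \end{align}
  Moreover, for $\sigma\leq\sigma'\leq\tau$,
  \begin{align}
    \label{eq:variance}
    \E_{\sigma,0}\big[M^x_{\sigma',\tau}(\vp_{\sigma'})^2\big]
    \lesssim\br{\tau-\sigma'}^{1-2a}.
  \end{align}
\end{lem}

\begin{proof}
  For \eqref{eq:mult} apply \eqref{eq:girsanov} with $\Phi=1$ to the two pieces
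  of $B$. By \eqref{eq:norms}, $|j|\lesssim\eps^2\br{s'-\cdot}^{-5/4}$ before time
  $s'$, and $j=0$ afterwards.

  For \eqref{eq:expansion} integrate \eqref{eq:gradu} along the two monotone
  segments from $0$ to $\max(\vp,0)$ and from there to $\vp$. If $Y$ is replaced
  by $M=M_{\sigma,\tau}^{B_\tau}$, then by \eqref{eq:gradM} each $\tau$
  contributes $6\lambda\int M\,dM=3\lambda M(\vp)^2$. The error is an integral of
  $\sup_\vp|Y-M|$ against measures of the form \eqref{eq:mu}. By \eqref{eq:Y3}
  and \eqref{eq:katomu} it is, for each $\tau$,
  \begin{align*}
    \lesssim\lambda\eps^2D(k)D(\br k)=\eps^2k^{-1/2}\br k^{-1/2}.
  \end{align*}
  Integration in $\tau$ gives \eqref{eq:expansion}.

  Finally, $M^x_{\cdot,\tau}(\vp_\cdot)$ is a martingale which starts at zero,
  and $[M^x_{\tau-l,\tau}]_2\lesssim\br l^{-a}$. So \eqref{eq:variance} follows
  from It\^o's isometry.
\end{proof}

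We record three consequences. First, \eqref{eq:variance} with $\sigma'=\tau$ and
Jensen's inequality give
\begin{align}
  \label{eq:shortweight}
  e^{-r|I|-C\lambda|I|}\leq Z_B(\sigma,0)\leq e^{-r|I|}.
\end{align}
Second, let $q=\br{t-\sigma}/\br{s-\sigma}$. The integral in \eqref{eq:expansion}
is non-negative, and $[s,t]$ can be cut into at most $1+\log_2q$ admissible
pieces. Hence \eqref{eq:expansion}, \eqref{eq:mult} and \eqref{eq:RT} imply
\begin{align}
  \label{eq:mass}
  Z_B(\sigma,\vp)\leq2q^{\theta/2}Z_B(\sigma,0),\qquad
  R(\sigma;s,t)\leq2q^{\theta/2}.
\end{align}
Third, for constant data $M^x_{\sigma,\tau}(\alpha)$ does not depend on $x$.
Summing \eqref{eq:gradM} over $w$, cutting at $s$ by \eqref{eq:mult} and applying
\eqref{eq:expansion} to the later piece gives \eqref{eq:recursion}. The same
formula holds with any starting time $\sigma$ in place of $0$.

\begin{proof}[Proof of Proposition \ref{prop:improve}]
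  \underline{Improving \eqref{eq:H3}:}
  Inserting \eqref{eq:Y1} and \eqref{eq:kato} into \eqref{eq:gradu} yields
  \begin{align*}
    (\beta_B(\sigma),f)\lesssim\lambda\int_ID(k)\br k^{2\theta}
    \cN_{\sigma,\tau}f(B_\tau)\,d\tau .
  \end{align*}
  This is the first improved bound, since $\lambda D(k)=\eps^2k^{-1/2}$. Applied
  to $B'$ with $f=1$, it gives
  $\|\beta_{B'}(\sigma)\|_1\lesssim\br k^{2\theta}/D(k)$. Hence
  \begin{align*}
    [Z_{B'}Y]_1\leq\bar z_{B'}\big(\|\beta_{B'}\|_1\bar Y+[Y]_1\big)
    \lesssim\bar z_{B'}\br k^{3\theta}e^{C\cI}.
  \end{align*}
  Now \eqref{eq:gradu} and \eqref{eq:kato} give the improved bound for $\zeta_B$.

  \underline{Improving \eqref{eq:H1}:}
  The first bound follows with the constant $4\leq K/2$ from \eqref{eq:mass}. By
  \eqref{eq:mult} and \eqref{eq:shortweight}, the weights $z_B=Z_B(\sigma,0)$
  satisfy the assumptions of Proposition \ref{prop:enhanced}. This gives the
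  second bound with the constant $C_0\leq K/2$.

  \underline{Improving \eqref{eq:H2}:}
  By monotonicity and oddness it suffices to bound
  $\tilde m_l=M^x_{\sigma,\sigma+l}(\alpha)$ for $\alpha\geq0$ and $l=k$. For
  $k/2\leq l\leq k$, \eqref{eq:recursion} gives $\tilde m_k'\leq2\tilde m_l'$, and
  hence $\tilde m_l\geq\tilde m_k/2$. Inserting this into \eqref{eq:recursion}, we
  get
  \begin{align*}
    \tilde m_k'\exp\big(\tfrac38\lambda k\tilde m_k^2\big)\leq2\tilde m_{k/2}' .
  \end{align*}
  We integrate in $\alpha$ and use \eqref{eq:H2} at $k/2$:
  \begin{align*}
    \int_0^{\tilde m_k/D(k)}e^{3y^2/8}dy\leq2\sqrt2K .
  \end{align*}
  By the choice of $K$, $\tilde m_k\leq\frac K2D(k)$.
\end{proof}

\subsection{Dependence on the Temperature and the Field}
\label{sec:proofmain}
All estimates above now hold with $L=T$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  \underline{Parts (1) and (2):}
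  Part (2) has already been shown. The first two lines of (1) follow from
  \eqref{eq:mult} and \eqref{eq:shortweight}. For the third, write
  $Z_B(\sigma,0)=\E_{\sigma,0}Z_B(\sigma',\vp_{\sigma'})$ and apply
  \eqref{eq:expansion} at time $\sigma'$. The integral there is non-negative, and
  by \eqref{eq:variance} its mean is $O(\lambda)$, since $2a>2$. By Jensen's
  inequality, $Z_B(\sigma,0)=Z_B(\sigma',0)e^{O(\eps^2)}$.

  \underline{Part (3):}
  It suffices to show that $\p_ru_B(\sigma,0)=(1+O(\lambda))|I|$ for each path $B$
  on $I$. By Duhamel's formula and \eqref{eq:FK},
  \begin{align*}
    \p_r\vp_\tau(x)=-\int_\sigma^\tau
    \bE_{\tau,x}\big[e^{-X_{B'}}\vp_{\sigma'}(B'_{\sigma'})\big]d\sigma',
  \end{align*}
  with $B'$ on $[\sigma',\tau]$. Thus \eqref{eq:girsanov} gives
  \begin{gather*}
    \p_ru_B(\sigma,0)=|I|-6\lambda\int_I\int_\sigma^\tau
    \bE_{\tau,B_\tau}\big[Z_{B'}(\sigma,0)\,\mathcal C\big]\,d\sigma'd\tau,\\
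    \mathcal C=\E^b_{\sigma,0}\Big[e^{\int_\sigma^{\sigma'}j}\,
    Y(\sigma',\vp_{\sigma'})\,\vp_{\sigma'}(B'_{\sigma'})\Big].
  \end{gather*}
  Let $G(s,\vp)=\E^b_{s,\vp}\vp_{\sigma'}(B'_{\sigma'})$. Then
  $(\p_s+\cL+b\cdot\nabla+j)(YG)=2(\nabla Y,\nabla G)$, and $YG$ vanishes at
  $\vp=0$. By Lemma \ref{lem:gradient},
  \begin{align*}
    |\mathcal C|\lesssim e^{\cI}\int_\sigma^{\sigma'}
    \br{\sigma'-s}^{-a}[Y(s)]_2\,ds .
  \end{align*}
  The Cauchy--Schwarz inequality, \eqref{eq:kato}, \eqref{eq:submult} and
  \eqref{eq:H1} give, for $s'\in[\sigma',\tau]$,
  \begin{align*}
    \bE_{\tau,x}\big[\bar z_{B'}e^{C\cI}v(s,s',B'_{s'})\big]
    \lesssim\br{\tau-\sigma'}^{2\theta}\br{\tau-s'}^{-\kappa/2}\|v(s,s',\cdot)\|_2 .
  \end{align*}
  Together with \eqref{eq:v} and \eqref{eq:Y2} this yields, for $s\leq\sigma'$,
  \begin{align*}
    \bE_{\tau,x}\big[\bar z_{B'}e^{\cI}[Y(s)]_2\big]
    \lesssim\br{\tau-\sigma'}^{2\theta}\br{\tau-s}^{-1.09}.
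  \end{align*}
  Hence $\bE_{\tau,x}[\bar z_{B'}|\mathcal C|]\lesssim
  \br{\tau-\sigma'}^{2\theta-1.09}$, which is integrable in $\sigma'$.

  \underline{Part (4):}
  We claim that for $\sigma\leq s\leq t\leq\sigma+T_1$, every path $B$ on $[s,t]$
  and every $\vp$,
  \begin{align}
    \label{eq:field}
    \tfrac12Z_B(\sigma,\vp)\leq\E^h_{\sigma,\vp}Z_B(s,\vp_s)\leq2Z_B(\sigma,\vp).
  \end{align}
  Here $Z_B$ is still defined with $h=0$. We increase the allowed value of
  $s-\sigma$ in small steps. By \eqref{eq:drift}, each step at most doubles the
  upper constant. So we may assume the upper bound with the constant $4$.

  Let $\sigma\leq\sigma_1\leq\sigma'\leq s$, and write
  $\p_{\mathbf 1}=\sum_w\p_w$. By \eqref{eq:gradu}, \eqref{eq:Y3} and
  \eqref{eq:H2}, all applied with starting time $\sigma'$,
  \begin{align*}
    |\p_{\mathbf 1}u_B(\sigma',\vp_{\sigma'})|\lesssim\lambda\int_s^tD(\tau-\sigma')\,
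    \bE_{\tau,B_\tau}\big[Z_{B'}(\sigma',\vp_{\sigma'})(1+\Xi e^{C\cI})\big]d\tau .
  \end{align*}
  Taking the expectation $\E^h_{\sigma_1,\vp}$ replaces
  $Z_{B'}(\sigma',\vp_{\sigma'})$ by at most $4Z_{B'}(\sigma_1,\vp)$. Let
  $q=\br{T_1}/\br{\sigma'-\sigma_1}$. By \eqref{eq:submult} and \eqref{eq:mass},
  the measure $Z_{B'}(\sigma_1,\vp)\bP_{\tau,x}(dB')$ is $\Theta$-dominated with
  $\Theta=4q^\theta/D(\tau-\sigma')$. So \eqref{eq:katomu} gives
  \begin{align*}
    \E^h_{\sigma_1,\vp}\int_{\sigma_1}^sh|\p_{\mathbf 1}u_B|\,d\sigma'
    \lesssim h(\lambda T_1)^{1/2}\int_{\sigma_1}^sq^\theta d\sigma'
    \lesssim h\lambda^{1/2}T_1^{3/2}\leq c_1 ,
  \end{align*}
  uniformly in $\sigma_1$ and $\vp$. By Khasminskii's time-ordered expansion,
  $\mathcal A=\int_\sigma^sh\,\p_{\mathbf 1}u_B$ therefore satisfies
  $\E^he^{2|\mathcal A|}\leq(1-Cc_1)^{-1}$. It\^o's formula reads
  \begin{align*}
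    u_B(s,\vp_s)-u_B(\sigma,\vp)=\mathcal A+\int_\sigma^s\|\nabla u_B\|_2^2
    +\sqrt2\int_\sigma^s(\nabla u_B,dW),
  \end{align*}
  and $\int_\sigma^s\|\nabla u_B\|_2^2\leq
  \int_\sigma^s\|\beta_B\|_{4/3}\|\beta_B\|_4\lesssim\eps^2$. For small $c_1$, the
  upper bound in \eqref{eq:field} follows from the Cauchy--Schwarz inequality and
  the lower bound from Jensen's inequality.

  It\^o's formula for $M^x_{s,t}$ and \eqref{eq:gradM} give
  \begin{align*}
    \E^h_{\sigma,\vp}\vp_t(x)=M^x_{\sigma,t}(\vp)
    +h\int_\sigma^t\bE_{t,x}\E^h_{\sigma,\vp}Z_{B|[s,t]}(s,\vp_s)\,ds .
  \end{align*}
  With $\sigma=0$ and $t=T_1$, \eqref{eq:field} and \eqref{eq:mass} give the upper
  bound in (4). For the lower bound, start from zero at time $0$ and switch the
  field on only at time $\sigma=t-T_1$. This decreases the solution. Average the
  last identity over $\vp=\vp_\sigma$. The first term has mean zero and
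  $Z_B(\sigma,\vp_\sigma)$ has mean $Z_B(0,0)$, so \eqref{eq:field} gives the
  claim.
\end{proof}

\section{From Response Bounds to Exponents}
\label{sec:exponents}

We return to $\Z^d$. For $r\geq0$ we have $R\leq1$, so we may define
\begin{align*}
  r_c=\inf\{r\geq-1:\ \eqref{eq:RT}\text{ holds for all $T$ and all }r'\geq r\}
  \leq0 .
\end{align*}
By continuity in $r$, \eqref{eq:RT} holds for all $T$ at $r=r_c$ as well.

\begin{prop}
  \label{prop:critical}
  We have $r_c\geq-4\omega$. For $\rho=r-r_c\geq0$ and all admissible times,
  \begin{align}
    \label{eq:critical}
    R(\sigma;s,t)=\exp\big(-(1\pm\omega)\rho(t-s)+O(\omega)\big).
  \end{align}
\end{prop}

\begin{proof}
  By Theorem \ref{thm:main}(3) it suffices to treat $\rho=0$. For integers
  $k\geq0$ let $\ell_r(k)=\log R_r(0;k,2k)$. Under \eqref{eq:RT}, Theorem
  \ref{thm:main}(1) and periodicity give
  \begin{align}
    \label{eq:shift}
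    \log R(\sigma;n,n+k)=\ell_r(k)\pm\omega
  \end{align}
  for integers $n\geq\sigma+k$ with $n+k-\sigma\leq T$. Suppose also that
  $|r|\leq5\omega$. Then for all admissible times with $t-\sigma\leq T$ there is
  $k\leq T/2$ with
  \begin{align}
    \label{eq:trim}
    \log R(\sigma;s,t)=\ell_r(k)+O(\omega).
  \end{align}
  Indeed, take $k=0$ if $t-s\leq2$. Otherwise cut at $n=\lceil s\rceil+1$ and at
  $n+k=\lfloor t\rfloor$.

  At $r=r_c$, \eqref{eq:shift} gives $\ell(2k)-3\omega\geq2(\ell(k)-3\omega)$. As
  $\ell\leq\eta$, this forces $\ell(k)\leq3\omega$ for all $k$. The case $k=1$
  shows that $r_c\geq-4\omega$.

  By \eqref{eq:trim} it remains to show that $\ell_{r_c}\geq-3\omega$. Suppose
  that $\ell_{r_c}(k_0)<-3\omega$ for some $k_0$. For all $r<r_c$ close to $r_c$
  we then have $|r|\leq5\omega$, $\ell_r(k_0)<-3\omega$, and
  $\ell_r(k)\leq4\omega$ for $k\leq k_0$. Assume \eqref{eq:RT} for such an $r$ and
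  let $k_0<k\leq T/2$. Cut $[k,2k]$ into $n$ intervals of length $k_0$ and one of
  length $k'<k_0$. By \eqref{eq:shift},
  \begin{align*}
    \ell_r(k)\leq n(\ell_r(k_0)+2\omega)+\ell_r(k')+\omega\leq5\omega .
  \end{align*}
  By \eqref{eq:trim}, \eqref{eq:RT} thus improves to $R\leq e^{C\omega}\leq
  e^{\eta/2}$. Since \eqref{eq:RT} holds for small $T$, by continuity it holds for
  all $T$. This contradicts the definition of $r_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
  Let $\rho=r-r_c\geq0$ and write $m(t)=m(t;r,0)$.

  \underline{The upper bound:}
  For $\rho t\leq1$ this is Theorem \ref{thm:main}(2). In general,
  \eqref{eq:recursion} and \eqref{eq:critical} give
  $m(t)\leq e^{C\omega-(1-\omega)\rho t/2}m(t/2)$. If $\rho t>1$, we iterate this
  down to a time $t_0$ with $\frac12<\rho t_0\leq1$ and obtain
  \begin{align*}
    m(t)\lesssim D(t_0)(t/t_0)^{C\omega}e^{-(1-\omega)\rho t}
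    \lesssim D(t)e^{-\rho t/2}.
  \end{align*}

  \underline{The lower bound:}
  Let $x(t)=m(t)/D(t)$ and $\alpha\geq0$. By \eqref{eq:recursion} we have
  $m_\tau(\alpha)\leq2m_s(\alpha)$ whenever $(0,s,\tau)$ is admissible. For
  $t\leq1$ we take $s=0$ and get
  $m_t'(\alpha)\geq\frac12e^{-2\rho t-12\lambda t\alpha^2}$. Thus
  $x(t)\geq ce^{-2\rho t}$ for $t\leq1$, where we may take $c\leq1/10$. For
  general $t$ we take $s=t/2$ and integrate in $\alpha$:
  \begin{align*}
    x(t)\geq\sqrt2\,e^{-C\omega-\rho t}\int_0^{x(t/2)}e^{-12y^2}dy
    \geq e^{-\rho t}\min\big(x(t/2),\tfrac1{10}\big).
  \end{align*}
  By induction, $x(t)\geq ce^{-2\rho t}$ for all $t$.

  \underline{Below the critical point:}
  Let $-1\leq r<r_c$ and $T=\eta/(4(r_c-r))$. Lower the parameter from $r_c$ to
  $r$. As long as \eqref{eq:RT} holds, Theorem \ref{thm:main}(3) and
  \eqref{eq:critical} improve it to $\log R\leq C\omega+\eta/2<\eta$. So
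  \eqref{eq:RT} holds at $r$. Let $n=\max(1,\lfloor T\rfloor)$. By Theorem
  \ref{thm:main}(2), or by Lemma \ref{lem:short}(1) if $T<1$, we conclude that
  $m_*(r,0)\leq m(n)\lesssim D(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:state}]
  Let $\rho=r-r_c$ and $T_1=\lfloor(c_1^2/(\lambda h^2))^{1/3}\rfloor$. For small
  $\lambda$ we have $T_1\geq1$, $T_1^{-1}\asymp(\lambda h^2)^{1/3}$ and
  $D(T_1)\asymp hT_1$. We have to show that
  $m_*(r,h)\asymp hT_1/(1+\rho T_1)$.

  By \eqref{eq:mass} at $r_c$ and Theorem \ref{thm:main}(3),
  \begin{align*}
    R(0;s,T_1)\leq2\Big(\frac{\br{T_1}}{\br s}\Big)^\theta e^{-\rho(T_1-s)/2}.
  \end{align*}
  Since $m_*(r,h)\leq m(T_1;r,h)$, Theorems \ref{thm:relax} and \ref{thm:main}(4)
  give
  \begin{align*}
    m_*(r,h)\lesssim hT_1e^{-\rho T_1/2}
    +h\int_0^{T_1}\Big(\frac{\br{T_1}}{\br s}\Big)^{2\theta}e^{-\rho(T_1-s)/2}ds
    \lesssim\frac{hT_1}{1+\rho T_1}.
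  \end{align*}
  Conversely, for $n\geq2T_1$ the times $(0,s,n)$ with $s\geq n-T_1$ are
  admissible. By Theorem \ref{thm:main}(4) and \eqref{eq:critical},
  \begin{align*}
    m(n;r,h)\geq\frac h4\int_0^{T_1}e^{-2\rho l}\,dl
    \gtrsim\frac{hT_1}{1+\rho T_1}.
  \end{align*}
  Letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
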